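\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sumb}{\sideset{}{^\flat}\sum_{\chi \bmod q}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\cb}{\overline\chi}
\newcommand{\fd}{\mathfrak d}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\Rh}{\widehat{\mathcal R}}
\newcommand{\ex}{\mathrm e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

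\begin{document}
\title[The error term in the sixth moment]{The error term in the sixth moment of Dirichlet $L$-functions at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2024, Chandee, Li, Matom\"aki and Radziwi\l\l{} proved an asymptotic formula for the sixth moment of Dirichlet $L$-functions at the central point, averaged over primitive characters and over moduli $q\asymp Q$. Their error term is $O(Q^{2-11/1196+\varepsilon})$. We show unconditionally that the error term is $O(Q^{2-1/7+\varepsilon})$.

The main new ingredient is a bound for a fifth moment of $\mathrm{GL}(2)$ Dirichlet polynomials on average over the level. It is strong enough that exceptional eigenvalues have no effect on the final exponent.
\end{abstract}
\maketitle

\section{Introduction}

The moments of a family of $L$-functions are predicted very precisely. Keating and Snaith \cite{KS} found the leading constants from random matrix theory. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} conjectured the complete main term, with an error of about the square root of the size of the family. Such formulas are known only for low moments, and usually with a much larger error. For Dirichlet $L$-functions to one prime modulus, Young \cite{Y} obtained a power saving in the fourth moment.

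An average over the moduli $q\asymp Q$ allows one to go further. Huxley \cite{Hu} bounded the sixth and eighth moments sharply by the large sieve. Conrey, Iwaniec and Soundararajan \cite{CIS} evaluated the sixth moment with error $O(Q^{19/10+\varepsilon})$, at the price of a short integration along the critical line. Chandee, Li, Matom\"aki and Radziwi\l\l{} \cite{CLMR} dispensed with this integration and obtained the error $O(Q^{2-11/1196+\varepsilon})$. We increase their saving from $11/1196=0.009\ldots$ to $1/7=0.142\ldots$. The result at the central point is thus also sharper than the integrated result of \cite{CIS}.

\begin{corollary}\label{cor}
Let $\Psi$ be a smooth function supported on $[1,2]$. For every $\varepsilon>0$,
\[
\sum_q\Psi\Big(\frac qQ\Big)\sumb|L(\tfrac12,\chi)|^6=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)P_q(\log q)+O(Q^{13/7+\varepsilon}).
\]
Here $\flat$ restricts the sum to the $\phi^\flat(q)$ even primitive characters, and $P_q$ is the polynomial of degree nine predicted in \cite{CFKRS}.
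\end{corollary}

This is a special case of a theorem with shifts, stated in \S\ref{sec:shift}.

\subsection{Outline of the proof}
We decompose each of the six $L$-functions separately. This leads to sums of the shape
\begin{equation}\label{eq:model}
\sum_{q\asymp Q}\ \sumb\epsilon_\chi^3\prod_{j=1}^6\Big(\sum_{n\asymp N_j}\frac{\cb(n)}{\sqrt n}\Big),\qquad N_1\ge\dots\ge N_6,\quad N_1\cdots N_6=\frac{Q^3}{X^2},
\end{equation}
where $\epsilon_\chi$ is the root number and $X\ge1$. The functional equation may be applied to any of the six factors. We apply it to three, none or one of them, according to the range.

If $X\le Q^{1/6}$, we dualize the three longest sums and use the complementary divisor method of \cite{CIS}. This gives the main terms with an error $Q^{11/6}$.

If $N_1\le Q^{1/7}$, we sum over $\chi$ at once and obtain hyper-Kloosterman sums. In \cite{CLMR} the most unbalanced range is treated by Deligne's pointwise bound. We use instead the bilinear structure, by Cauchy--Schwarz and completion as in \cite{FI,FKM}. This gives $Q^{3/2}(Q^{5/7})^{1/2}=Q^{13/7}$.

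Otherwise we dualize only the longest sum, whose new variable $g$ has size $G=Q/N_1\le Q^{6/7}$. Following the central idea of \cite{CLMR}, we apply the Kuznetsov formula of level $g$ to the sum over $q$. Then \eqref{eq:model} is roughly at most
\[
Q\sum_{g\asymp G}\frac1g\sum_{f\text{ of level }g}X^{2\theta_f}\prod_{j=2}^6\Big|\sum_{n\asymp N_j}\frac{\lambda_f(n)}{\sqrt n}\Big|,
\]
where $\theta_f\le7/64$ measures the failure of Selberg's conjecture. Three points make our treatment more efficient than that of \cite{CLMR}.
\begin{enumerate}
\item An exact identity for the character sum lets us detect primitivity and coprimality at only a logarithmic cost.
\item The Eisenstein series of level one contribute only $Q^2/X$. All other forms have entire $L$-functions, so each of the five sums can be shortened to the square root of the level.
\item We combine this shortening with the level switching argument of Deshouillers and Iwaniec \cite[\S8]{DI} to control $X^{2\theta_f}$. For earlier uses of special coefficients in the exceptional large sieve, see \cite[Theorem 7]{DI}, \cite{Wa} and \cite{Pa}.
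\end{enumerate}
The outcome is again $Q^{13/7}$.

\section{Shifted moments}\label{sec:shift}

For an even primitive character $\chi$ modulo $q$, with Gauss sum $\tau(\chi)=\epsilon_\chi\sqrt q$, we have
\[
\Lambda(\tfrac12+s,\chi):=(q/\pi)^{s/2}\Gamma(\tfrac14+\tfrac s2)L(\tfrac12+s,\chi)=\epsilon_\chi\Lambda(\tfrac12-s,\cb).
\]
For $\ga=(\gamma_1,\dots,\gamma_6)=(\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3)$ put
\[
\Lambda(\chi;\ga)=\prod_{j=1}^3\Lambda(\tfrac12+\alpha_j,\chi)\Lambda(\tfrac12-\beta_j,\cb)=\overline{\epsilon_\chi}^{\,3}\prod_{j=1}^6\Lambda(\tfrac12+\gamma_j,\chi).
\]
To describe the main term, write $a_j=\alpha_j$ and $b_j=-\beta_j$, and let
\begin{gather*}
\sigma(m;\ba)=\sum_{m_1m_2m_3=m}m_1^{-a_1}m_2^{-a_2}m_3^{-a_3},\qquad \B_p=\sum_{r\ge0}\frac{\sigma(p^r;\ba)\sigma(p^r;\bb)}{p^r},\\
\delta=\frac12\sum_j(a_j+b_j),\qquad \G=\pi^{-\delta}\prod_j\Gamma(\tfrac14+\tfrac{a_j}2)\Gamma(\tfrac14+\tfrac{b_j}2),\qquad \Z=\prod_{i,j}\zeta(1+a_i+b_j).
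\end{gather*}
With $\Z_p$ the Euler factor of $\Z$ at $p$, set
\[
\Q(q;\ga)=q^\delta\G\Z\prod_{p\nmid q}\frac{\B_p}{\Z_p}\prod_{p\mid q}\frac1{\Z_p},\qquad
\widetilde\Q(q;\ga)=\sum_{\varpi\in S_6/(S_3\times S_3)}\Q(q;\gamma_{\varpi(1)},\dots,\gamma_{\varpi(6)}).
\]
These are the functions in \cite{CLMR}. The poles of $\Z$ cancel in $\widetilde\Q$, by Lemma \ref{lem:Q} below.

\begin{thm}\label{thm}
Let $\Psi$ be a smooth function supported on $[1,2]$, let $\varepsilon>0$, and let $Q$ be large. Uniformly for $\Re\gamma_j\ll1/\log Q$ and $\Im\gamma_j\ll1$,
\[
\sum_q\Psi\Big(\frac qQ\Big)\sumb\Lambda(\chi;\ga)=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\widetilde\Q(q;\ga)+O(Q^{13/7+\varepsilon}).
\]
\end{thm}

Corollary \ref{cor} is the case $\ga=\mathbf 0$, with $P_q(\log q)=\Gamma(\frac14)^{-6}\widetilde\Q(q;\mathbf0)$.

\begin{rem}
We do not reach the conjectured exponent $3/2$. The obstacle to going below $13/7$ is the sum \eqref{eq:model} with every $N_j$ near $Q^{1/7}$. There both of our methods for unbalanced sums give $Q^{13/7}$, and they would do so even under Selberg's conjecture.
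\end{rem}

\section*{Notations and assumptions}
We fix a small $\eta>0$, on which implied constants may depend. We write $A\prec B$ for $A\ll Q^{O(\eta)}B$, where the constant in the exponent is absolute. A quantity is \emph{negligible} if it is $O(Q^{-100})$. The Mellin transform of a weight $V$ is $\widetilde V(s)=\int_0^\infty V(y)y^{s-1}dy$. A star on a character sum restricts it to primitive characters. Also $\tau_k$ is the $k$-fold divisor function, $\ex(x)=e^{2\pi ix}$, and $\zeta^{(k)}$ is $\zeta$ without its Euler factors at the primes dividing $k$. Finally,
\[
\Xi(s)=e^{s^2}\cos\pi s.
\]
This function is even, and its zeros cancel the poles of $\Gamma(\frac14\pm\frac s2)$.

\section{Preliminary setup}
\subsection{Standard lemmas}
For $(mn,q)=1$ we have the orthogonality relation \cite[Lemma 2]{CIS}
\begin{equation}\label{eq:orth}
\sumb\chi(m)\cb(n)=\frac12\sum_\pm\sum_{\substack{dr=q\\ r\mid m\pm n}}\mu(d)\phi(r).
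\end{equation}

\begin{lem}\label{lem:six}
For $C,T\ge1$ and $\frac12\le c\le\frac34$,
\[
\sum_{r\le C}\sum_{\psi\bmod r}\int_{-T}^T|L(c+it,\psi)|^6dt\ll(CT)^\varepsilon\big(C^2T+(CT)^{3/2}\big).
\]
\end{lem}
\begin{proof}
For primitive $\psi$ this is the usual consequence of the hybrid large sieve and the approximate functional equation for $L(s,\psi)^3$, which has length $(CT)^{3/2}$; compare \cite[Theorem 7.34]{IK}. A primitive character of conductor $r_0$ induces at most $C/r_0$ of the characters in the sum, so the general case follows on splitting $r_0$ dyadically.
\end{proof}

\begin{lem}\label{lem:Q}
Put $\Delta=\max_{i,j}|\Re(\gamma_i-\gamma_j)|$ and $\varphi_p=p^{-1}-p^{-2}-p^{-3}$.

\textup{(i)} The Euler product in $\Q$ converges absolutely for $\Delta<\frac12$. In this region $\widetilde\Q(q;\ga)\prod_j\Xi(\gamma_j)$ is holomorphic, symmetric, and invariant under $\ga\mapsto-\ga$. If $\Delta\le\frac14$ and $|\Re\gamma_j|\le1$, it is $\ll q^{O(\Delta+\eta)}\exp(-\frac12\sum_j|\gamma_j|^2)$.

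\textup{(ii)} If the $\gamma_j$ are distinct and $\Re\gamma_j\ll\eta$, then
\[
\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\Q(q;\ga)=\frac{\G\Z}2\Big(\widetilde\Psi(2+\delta)Q^{2+\delta}\prod_p\Big(1-\frac1p\Big)\frac{\B_p+\varphi_p}{\Z_p}+O\big((1+|\delta|)Q^{1+O(\eta)}\big)\Big).
\]
\end{lem}
\begin{proof}
(i) We have $\B_p/\Z_p=1+O(p^{-2+2\Delta})$. The symmetric function $\widetilde\Q\prod\Xi(\gamma_j)$ becomes holomorphic when multiplied by $\prod_{i<j}(\gamma_i-\gamma_j)$. The result is antisymmetric, hence divisible by this product. The invariance holds because $\Q$ is unchanged on exchanging $\ba$ and $\bb$. The bound is clear when all $|\gamma_i-\gamma_j|\gg\eta$, and follows in general from the maximum principle.

(ii) By \eqref{eq:orth}, $\phi^\flat(q)=\frac12\phi^*(q)+O(1)$, where $\phi^*=\mu*\phi$. Moreover
\[
\sum_q\frac{\phi^*(q)}{q^s}\prod_{p\nmid q}\frac{\B_p}{\Z_p}\prod_{p\mid q}\frac1{\Z_p}=\zeta(s-1)\prod_p\frac{(1-p^{-s})^2+(1-p^{1-s})(\B_p-1)}{\Z_p},
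\]
and the last product converges absolutely for $\Re s>1+\Delta$. Apply Mellin inversion and move past the pole at $s=2$.
\end{proof}

\subsection{Dissection}
Let $\mathcal M(\ga)$ be the left side in Theorem \ref{thm} and $\mathcal R(\ga)$ the main term. For $\bx\in(0,\infty)^6$ put
\[
\Mh(\bx)=\int\mathcal M(\ga)\,d\mathfrak m,\qquad\Rh(\bx)=\int\mathcal R(\ga)\,d\mathfrak m,\qquad d\mathfrak m=\prod_{j=1}^6\Xi(\gamma_j)x_j^{\gamma_j}\frac{d\gamma_j}{2\pi i},
\]
with integration over $\Re\gamma_j=0$. Define
\[
\omega(y)=\frac1{2\pi i}\int_{(0)}\pi^{-s/2}\Gamma(\tfrac14+\tfrac s2)\Xi(s)y^{-s}ds,\qquad\Theta_\chi(x)=\sum_n\frac{\chi(n)}{\sqrt n}\,\omega\Big(\frac n{x\sqrt q}\Big).
\]
The integrand is entire, so $y^j\omega^{(j)}(y)\ll_{j,A}\min(y,1/y)^A$. Since $\Theta_\chi(x)=\frac1{2\pi i}\int\Lambda(\frac12+s,\chi)\Xi(s)x^sds$, we have
\begin{equation}\label{eq:theta}
\Mh(\bx)=\sum_q\Psi\Big(\frac qQ\Big)\sumb\overline{\epsilon_\chi}^{\,3}\prod_{j=1}^6\Theta_\chi(x_j),\qquad\Theta_\chi(x)=\epsilon_\chi\Theta_{\cb}(1/x).
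\end{equation}
In the next three propositions $C_0$ is an absolute constant, and
\begin{equation}\label{eq:x}
Q^{-C_0}\le x_1\le\dots\le x_6\le Q^{C_0},\qquad X:=(x_1\cdots x_6)^{1/2}\ge1,\qquad N_j:=\sqrt Q/x_j.
\end{equation}

\subsubsection{Balanced sums} These contain the main terms. They are treated in \S\ref{sec:bal}.
\begin{prop}\label{prop:bal}
If $X\le Q^{1/6}$, then $\Mh(\bx)-\Rh(\bx)\prec Q^{11/6}$.
\end{prop}

\subsubsection{Unbalanced sums} Here we need only upper bounds. The first is proved in \S\ref{sec:small}, and the second in \S\S\ref{sec:spec}--\ref{sec:large}.
\begin{prop}\label{prop:small}
If $N_1\le Q^{1/7}$, then $\Mh(\bx)\prec Q^{13/7}$.
\end{prop}
\begin{prop}\label{prop:large}
If $N_1\ge Q^{1/7}$ and $X\ge Q^{1/6}$, then $\Mh(\bx)\prec Q^{13/7}$.
\end{prop}

\section{Proof of Theorem \ref{thm}}
Moving each $\gamma_j$ to one of the lines $\Re\gamma_j=\pm\frac1{10}$ shows that $\Mh(\bx)$ and $\Rh(\bx)$ are $\ll Q^{O(1)}\prod_j\min(x_j,1/x_j)^{1/10}$. By Mellin inversion,
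\[
\big(\mathcal M(\ga)-\mathcal R(\ga)\big)\prod_j\Xi(\gamma_j)=\int_{(0,\infty)^6}\big(\Mh(\bx)-\Rh(\bx)\big)\prod_jx_j^{-\gamma_j}\frac{dx_j}{x_j}.
\]
For large $C_0$, the part outside $[Q^{-C_0},Q^{C_0}]^6$ is negligible. Inside this box $x_j^{-\gamma_j}\ll1$, and also $|\Xi(\gamma_j)|\gg1$. So it suffices to show that $\Mh-\Rh\prec Q^{13/7}$ on the box.

Both $\mathcal M$ and $\mathcal R$ are symmetric and invariant under $\ga\mapsto-\ga$, so we may assume \eqref{eq:x}. If $X\le Q^{1/6}$, we use Proposition \ref{prop:bal}. If $X>Q^{1/6}$, we move all six contours in $\Rh$ together to $\Re\gamma_j=-1$. Lemma \ref{lem:Q}(i) gives $\Rh(\bx)\prec Q^2X^{-2}\le Q^{5/3}$, while Propositions \ref{prop:small} and \ref{prop:large} give $\Mh(\bx)\prec Q^{13/7}$. The theorem follows on taking $\eta$ small in terms of $\varepsilon$. \qed

\section{Balanced sums}\label{sec:bal}
The method of this section is the asymptotic large sieve of \cite{CIS}. We give the details, since we need different weights and a smaller error than in \cite{CIS,CLMR}.

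\subsection{Initial reductions}
Put $M=Q^{3/2}x_1x_2x_3$, $N=Q^{3/2}/(x_4x_5x_6)$ and $R=Q^{5/6}$. Then $M/N=X^2$ and $MN\le Q^3$, so $N\le M\le R^2$. We call an error \emph{acceptable} if it is $\prec QR$.

Unless stated otherwise, $d\mathfrak m$ is integrated over $\Re a_j=\Re b_j=j\eta$. On these lines $\Rh(\bx)=\mathcal R_0+\dots+\mathcal R_3$, where $\mathcal R_k$ comes from the cosets that exchange exactly $k$ of the $\alpha_i$ with $k$ of the $\beta_j$.

Applying the functional equation to the last three factors in \eqref{eq:theta} gives
\begin{gather*}
\Mh(\bx)=\sum_{m,n,q}\frac{W(m,n;q)}{\sqrt{mn}}\sumb\chi(m)\cb(n),\\
W(m,n;y)=\Psi\Big(\frac yQ\Big)\int y^\delta\G\,\sigma(m;\ba)\sigma(n;\bb)\,d\mathfrak m.
\end{gather*}
The terms $m=n$ give exactly $\mathcal R_0$. By the decay of $\omega$, the Mellin transform of $W$ in $y$ satisfies
\begin{align}
\widetilde W(m,n;w)&=\int\widetilde\Psi(w+\delta)Q^{w+\delta}\G\,\sigma(m;\ba)\sigma(n;\bb)\,d\mathfrak m\label{eq:Wt}\\
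&\ll_A\tau_3(m)\tau_3(n)Q^{\Re w}\big((1+|w|)(1+m/M)(1+n/N)\big)^{-A}.\notag
\end{align}
We may therefore impose or remove the conditions $m\le Q^\eta M$ and $n\le Q^\eta N$ at will. Pointwise bounds below refer to this range. Write $g=(m,n)$, and for a function $A(m,n;z)$ put
\[
\langle A\rangle=\sum_{m\ne n}\frac1{\sqrt{mn}}\,\frac1{2\pi i}\int_{(3\eta)}\widetilde W(m,n;1+z)\frac{A(m,n;z)}{\zeta^{(mn)}(1+z)}\,dz.
\]
In our range,
\[
\sum_{m\ne n}\frac{m+n}{\sqrt{mn}\,|m-n|}\prec\sqrt{MN}\le R^2,\qquad\sum_{m\ne n}\frac g{\sqrt{mn}\,|m-n|}\prec1.
\]
Hence $\langle A\rangle$ is acceptable whenever
\begin{equation}\label{eq:acc}
A(m,n;z)\prec(1+|z|)^{O(1)}\Big(\frac{m+n}{R|m-n|}+\frac{Rg}{|m-n|}\Big).
\end{equation}
Also, if $A(m,m;z)\prec(1+|z|)^{O(1)}R$, then the terms $m=n$ can be added to $\langle A\rangle$ with an acceptable error.

By \eqref{eq:orth} and Mellin inversion,
\[
\Mh(\bx)-\mathcal R_0=\Big\langle\frac12\sum_\pm\sum_{\substack{r\mid m\pm n\\(r,mn)=1}}\frac{\phi(r)}{r^{1+z}}\Big\rangle.
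\]
Let $U$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We split the sum over $r$ with the weights $U(r/R)$ and $1-U(r/R)$. In the second part, the conditions on $r$ say that $|m\pm n|=grh$ for some integer $h$, and that $(r,g)=1$. There we insert
\[
\frac{\phi(r)}r1_{(r,g)=1}=\sum_{\ell\mid r}\frac{\mu(\ell)(\ell,g)}\ell.
\]
We detect $r\mid m\pm n$ in the first part, and $\ell h\mid(m\pm n)/g$ in the second, by characters. This gives
\begin{equation}\label{eq:split}
\Mh(\bx)=\mathcal R_0+\langle A_1\rangle+\frac12\sum_\pm\langle A_2^\pm\rangle,
\end{equation}
where, with $U_z^*(y)=y^{-z}(1-U(y/R))$,
\begin{align*}
A_1&=\sum_r\frac{U(r/R)}{r^{1+z}}\sum_{\substack{\psi\bmod r\\\psi\text{ even}}}\psi(m)\overline\psi(n),\\
A_2^\pm&=\sum_{\ell,h}\frac{\mu(\ell)(\ell,g)}{\ell\phi(\ell h)}U_z^*\Big(\frac{|m\pm n|}{gh}\Big)\sum_{\psi\bmod\ell h}\psi(\mp m/g)\overline\psi(n/g).
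\end{align*}
The function $E_z(s)=\widetilde U(s-z)R^{s-z}$ decays rapidly in $|\Im(s-z)|$. Its only pole is at $s=z$, with residue $1$, and
\begin{equation}\label{eq:E}
\frac1{2\pi i}\int_{(c)}E_z(s)y^{-s}ds=\begin{cases}y^{-z}U(y/R)&\text{if }c>\Re z,\\-U_z^*(y)&\text{if }c<\Re z.\end{cases}
\end{equation}

It remains to separate the variables in $|m\pm n|^{-s}$. Let $s=u+v$ with $\Re u,\Re v>0$ and $\Re s<1$. The integrals $H^\pm(u,v)=\int_0^\infty|1\pm y|^{-s}y^{u-1}dy$ are
\[
H^+=\frac{\Gamma(u)\Gamma(v)}{\Gamma(s)},\qquad H^-=H^+\frac{\cos(\pi(u-v)/2)}{\cos(\pi s/2)}.
\]
Put $\mathsf X(s)=\zeta(s)/\zeta(1-s)=\pi^{s-1/2}\Gamma(\frac{1-s}2)/\Gamma(\frac s2)$. These formulas and Stirling's formula give
\begin{equation}\label{eq:H}
H^++H^-=\frac{\mathsf X(s)}{\mathsf X(u)\mathsf X(v)},\qquad H^\pm\ll(1+|s|)(1+|u|)^{\Re s-1}.
\end{equation}

\begin{lem}\label{lem:smooth}
For $2\eta\le\Re s\le3\eta$ let
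\[
k^\pm(m,n;s)=\frac1{2\pi i}\int_{(\eta)}H^\pm(u,s-u)e^{(u/R)^2}m^{-u}n^{u-s}du.
\]
Then $k^\pm\prec1+|s|$, and for $m\ne n$,
\[
k^\pm(m,n;s)-|m\pm n|^{-s}\prec(1+|s|)\frac{m+n}{R|m-n|}.
\]
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:H}. It implies the second unless $|m-n|\ge4Q^\eta m/R$. In that case we use
\[
k^\pm(m,n;s)=\frac R{2\sqrt\pi}\int_{\mathbb R}|me^\xi\pm n|^{-s}e^{-R^2\xi^2/4}d\xi,
\]
which is checked by taking Mellin transforms in $m$. The range $|\xi|>Q^\eta/R$ is negligible. On the rest we apply the mean value theorem.
\end{proof}

\subsection{Evaluating the main terms}
\begin{lem}\label{lem:princ}
The principal characters contribute $\mathcal R_1$ to \eqref{eq:split}, up to an acceptable error.
\end{lem}
\begin{proof}
\emph{Step 1: cancellation between the two parts.} By \eqref{eq:E}, the principal parts of $A_1$ and $A_2^\pm$ are
\begin{equation}\label{eq:two}
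\frac1{2\pi i}\int_{(1)}E_z(s)\zeta^{(mn)}(1+s)\,ds\quad\text{and}\quad-\frac1{2\pi i}\int_{(-1)}E_z(s)\frac{K(s)}{|m\pm n|^s}\,ds,
\end{equation}
where
\[
K(s)=g^s\sum_{(\ell h,\,mn/g^2)=1}\frac{\mu(\ell)(\ell,g)h^s}{\ell\phi(\ell h)}.
\]
Put
\[
\kappa_p=\sum_{t\ge1}\frac{p^{ts}}{\phi(p^t)}=\frac{p^{s-1}}{(1-p^{-1})(1-p^{s-1})},\qquad
\begin{aligned}I_p&=1+(1-p^{-s})\kappa_p,\\ J_p&=1+(1-p^{-1-s})\kappa_p.\end{aligned}
\]
If $p^i\,\|\,m$ and $p^j\,\|\,n$, the Euler factor of $K(s)$ at $p$ is
\begin{equation}\label{eq:Kp}
p^{s\min(i,j)}\ \ (i\ne j),\qquad p^{si}I_p\ \ (i=j\ge1),\qquad J_p\ \ (i=j=0).
\end{equation}
Now $(1-p^{s-1})J_p=1+\frac{p^s-1}{p(p-1)}$, and $(1-p^{s-1})I_p\ll1$ for $\Re s\le1$. Thus $K(s)=\zeta(1-s)K_0(s)$, where $K_0$ is holomorphic for $\Re s<1$ and $K_0(0)=\phi(mn)/(mn)$. Moreover $K_0(s)\ll(mn)^\varepsilon g^{\Re s}$ for $-1\le\Re s\le1-\eta$.

Move the first integral in \eqref{eq:two} to $\Re s=-1$ and the second to $\Re s=1-\eta$. The new integrals satisfy \eqref{eq:acc}. The poles at $s=0$ contribute $E_z(0)K_0(0)$ and $-E_z(0)K_0(0)$, which cancel in \eqref{eq:split}. The poles at $s=z$ contribute $\zeta^{(mn)}(1+z)$ and $K(z)|m\pm n|^{-z}$. Since $W(m,n;1)=0$, we have $\langle\zeta^{(mn)}(1+z)\rangle=0$. We are left with $\frac12\sum_\pm\langle K(z)|m\pm n|^{-z}\rangle$.

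\emph{Step 2: the sum over $m$ and $n$.} By Lemma \ref{lem:smooth} we may replace $|m\pm n|^{-z}$ by $k^\pm(m,n;z)$ and add the terms $m=n$. Write $z=u+v$, and move $u$ and $v$ to the real part $(1-\eta)/2$. By \eqref{eq:Wt} and \eqref{eq:H} the result is
\begin{equation}\label{eq:P}
\frac12\int\frac1{(2\pi i)^2}\iint\G\,\widetilde\Psi(1+z+\delta)Q^{1+z+\delta}\frac{\zeta(z)e^{(u/R)^2}}{\mathsf X(u)\mathsf X(v)}F(u,v)\,du\,dv\,d\mathfrak m,
\end{equation}
with the absolutely convergent series
\[
F(u,v)=\sum_{m,n}\frac{\sigma(m;\ba)\sigma(n;\bb)}{m^{1/2+u}n^{1/2+v}}\frac{K_0(z)}{\zeta^{(mn)}(1+z)}=\prod_pF_p.
\]
For $\eta\le\Re u,\Re v\le(1-\eta)/2$, formula \eqref{eq:Kp} gives
\[
F_p=1+\sum_j\big(p^{-1/2-a_j-u}+p^{-1/2-b_j-v}\big)+O(p^{-1-\eta}).
\]
So in this region $F$ is $\prod_j\zeta(\frac12+a_j+u)\zeta(\frac12+b_j+v)$ times a bounded holomorphic Euler product.

Move $u$ and $v$ back to the real part $\eta$, crossing simple poles at $u=\frac12-a_i$ and $v=\frac12-b_j$. The variables $\ga$ and $z$ are effectively $\prec1$. Hence the terms with one residue and one integral are $\prec Q^{3/2}$. The remaining double integral is $\prec QR^{1/2}$, by \eqref{eq:H}, H\"older's inequality and Lemma \ref{lem:six} with $C=1$.

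\emph{Step 3: the nine double residues.} All nine are treated alike, so take $u=\frac12-a_1$ and $v=\frac12-b_1$. We mark with a prime the quantities attached to $\ba'=(-b_1,a_2,a_3)$ and $\bb'=(-a_1,b_2,b_3)$, that is, to the exchange of $\alpha_1$ and $\beta_1$. Then
\[
1+z+\delta=2+\delta',\qquad\frac{\G}{\mathsf X(u)\mathsf X(v)}=\G'.
\]
Take $s=z$ in $I_p$ and $J_p$, and put $c_p=(1-p^{-z})(1-p^{-1})^{-1}(1-p^{z-1})^{-1}$. Clearing denominators verifies the identities $(1-p^{-1-z})J_p-I_p=c_p\varphi_p$ and, for $|w|=1$,
\[
\Omega(w):=I_p+\sum_{t\ge1}\big(p^{-tu}\overline w^{\,t}+p^{-tv}w^t\big)=c_p\frac{(1-p^{u-1}w)(1-p^{v-1}\overline w)}{(1-p^{-v}w)(1-p^{-u}\overline w)}.
\]
With $w=\ex(\vartheta)$, it follows from \eqref{eq:Kp} that
\[
\frac{F_p}{1-p^{z-1}}=\int_0^1\frac{\Omega(w)\,d\vartheta}{\prod_j(1-p^{-1/2-a_j}w)(1-p^{-1/2-b_j}\overline w)}+c_p\varphi_p=c_p(\B_p'+\varphi_p).
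\]
Indeed, the numerator of $\Omega$ removes the shifts $a_1,b_1$, and its denominator inserts $-b_1,-a_1$. Since
\[
\Z'=\zeta(z)\prod_{j\ne1}\zeta(1+a_j-a_1)\zeta(1+b_j-b_1)\prod_{i,j\ne1}\zeta(1+a_i+b_j),
\]
the double residue of $\zeta(z)F(u,v)$ equals $\Z'\prod_p(1-\frac1p)(\B_p'+\varphi_p)/\Z_p'$. Replacing $e^{(u/R)^2}$ by $1$ costs $\prec Q^2/R^2$. By Lemma \ref{lem:Q}(ii), this residue of \eqref{eq:P} is then the corresponding term of $\mathcal R_1$, with an error $\prec Q$.
\end{proof}

\subsection{Bounding the error terms}
\begin{lem}\label{lem:nonprinc}
The contribution of the non-principal characters to \eqref{eq:split} is acceptable.
\end{lem}
\begin{proof}
In $\langle A_1\rangle$ we add the terms $m=n$ and insert \eqref{eq:Wt} with $\Re a_j=\Re b_j=1$. The sum over $m,n$ has Euler factors
\[
\prod_jL_p(\tfrac12+a_j,\psi)L_p(\tfrac12+b_j,\overline\psi)-p^{-1-z}.
\]
It is therefore a product of six entire $L$-functions and a bounded holomorphic function. We return to $\Re a_j=\Re b_j=j\eta$. By H\"older's inequality and Lemma \ref{lem:six}, the moduli $r\asymp C\ll R$ contribute $\prec QC$.

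In $A_2^\pm$ only $h\le2Q^\eta R$ occur. If $\ell>Q^2$, the full character sum vanishes, so its non-principal part is $O(1)$. These $\ell$ contribute $\prec Q^{-2}$ to $A_2^\pm$ and can be dropped. Now apply \eqref{eq:E} with $c=2\eta$. The coefficient of $-E_z(s)|m\pm n|^{-s}$ is
\[
\sum_{\ell\le Q^2}\sum_{h\le2Q^\eta R}\frac{\mu(\ell)(\ell,g)(gh)^s}{\ell\phi(\ell h)}\sum_{\substack{\psi\bmod\ell h\\\psi\ne\psi_0}}\psi(\mp m/g)\overline\psi(n/g).
\]
By orthogonality it is $\prec1$ for $m\ne n$, and $\prec R$ for $m=n$. So we may replace $|m\pm n|^{-s}$ by $k^\pm(m,n;s)$ and add the terms $m=n$. With $v=s-u$, so that $\Re u=\Re v=\eta$, the sum over $m,n$ becomes
\[
\sum_{m,n}\frac{\sigma(m;\ba)\sigma(n;\bb)(\ell,g)g^{u+v}\psi(m/g)\overline\psi(n/g)}{m^{1/2+u}n^{1/2+v}\zeta^{(mn)}(1+z)}.
\]
For $\Re a_j,\Re b_j\ge\eta$, its Euler factor is $O(1)$ if $p\mid\ell$, and otherwise is
\[
1+\sum_j\big(\psi(p)p^{-1/2-a_j-u}+\overline\psi(p)p^{-1/2-b_j-v}\big)+O(p^{-1-\eta}).
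\]
So the series is $\prod_jL(\frac12+a_j+u,\psi)L(\frac12+b_j+v,\overline\psi)$ times a holomorphic function that is $\prec1$. We move $\ba,\bb$ as before. Effectively $\ga,z,s\prec1$ and $u\prec R$. By \eqref{eq:H} and Lemma \ref{lem:six}, a block $\ell\asymp L$, $h\asymp H$, $1+|u|\asymp T$ contributes
\[
\prec\frac Q{L^2HT}\big((LH)^2T+(LHT)^{3/2}\big)\ll Q\big(H+\sqrt{HT}\big)\prec QR.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:bal}}
By Lemmas \ref{lem:princ} and \ref{lem:nonprinc}, $\Mh(\bx)-\mathcal R_0-\mathcal R_1\prec Q^{11/6}$. In $\mathcal R_k$ with $k=2,3$, move all contours together to $\Re a_j=\Re b_j=\frac15+j\eta$. Along the way the $\Re\gamma_j$ stay distinct and $\Delta<\frac12$, so no singularity is met. On the new lines $\prod_jx_j^{\gamma_j}\prec1$, because $x_1x_2x_3\le x_4x_5x_6$. The exponent of $q$ in each term has real part $(3-2k)/5+O(\eta)$. Hence $\mathcal R_2,\mathcal R_3\prec Q^{9/5}$. \qed

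\section{The case $N_1$ is small}\label{sec:small}
We prove Proposition \ref{prop:small}. Apply the functional equation to all six factors in \eqref{eq:theta}, and group the last five together. Up to a negligible error, the sum over $\chi$ is
\[
S_q=\sumb\epsilon_\chi^3\sum_{m\le M}\sum_{n\le N}a_mb_n\cb(mn),\qquad M=Q^{1/7+\eta},\quad N=M^5.
\]
The coefficients depend on $q$ and satisfy $\|a\|_2,\|b\|_2\prec1$. Write $q=q_1q_2$ with $q_1$ squarefree, $q_2$ squarefull and $(q_1,q_2)=1$. Cauchy--Schwarz and orthogonality give $S_q\prec Q$. So the $O(Q^{5/6})$ moduli with $q_2>Q^{1/3}$ contribute $\prec Q^{11/6}$, and we may assume that $q_1\ge Q^{2/3}$.

For a prime $p$ let $k_p(n)=p^{-2}\sum^*_{\chi\bmod p}\tau(\chi)^3\cb(n)$. This vanishes if $p\mid n$, and otherwise
\[
k_p(n)=\Big(1-\frac1p\Big)\mathrm{Kl}_3(n;p)+\frac1{p^2},\qquad\mathrm{Kl}_3(n;p)=\frac1p\sum_{abc\equiv n\,(p)}\ex\Big(\frac{a+b+c}p\Big).
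\]
Deligne's bound gives $|\mathrm{Kl}_3|\le3$. For $p\nmid a$ we also have
\[
\sum_{x\in\mathbb F_p^\times}\mathrm{Kl}_3(x;p)\overline{\mathrm{Kl}_3(ax;p)}\,\ex(hx/p)\ll\sqrt p
\]
unless $a\equiv1$ and $h\equiv0\pmod p$. This is due to Birch and Bombieri \cite[Appendix]{FI}; see also \cite[Proposition 6.11]{Po}. Consequently
\begin{equation}\label{eq:BB}
\sum_{x\bmod p}k_p(mx)\overline{k_p(m'x)}\,\ex(hx/p)\ll p^{1/2}(m-m',h,p)^{1/2}.
\end{equation}

Detect the parity of $\chi$ by $\frac12(1+\chi(-1))$, fix its component modulo $q_2$, and sum over its components at the primes $p\mid q_1$. By the twisted multiplicativity of Gauss sums,
\[
|S_q|\le q_2\sqrt{q_1}\,\Big|\sum_{m,n}a_m'b_n'k(mn)\Big|,\qquad k(n)=\prod_{p\mid q_1}k_p(u_pn),
\]
for some units $u_p$ modulo $p$ and some $|a_m'|\le|a_m|$, $|b_n'|\le|b_n|$. Let $V_0$ be a smooth compactly supported majorant of $1_{[0,1]}$. Poisson summation, the Chinese remainder theorem and \eqref{eq:BB} give
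\[
\sum_{n\in\mathbb Z}V_0(n/N)k(mn)\overline{k(m'n)}\prec Nq_1^{-1/2}(m-m',q_1)^{1/2}+q_1^{1/2}.
\]
Hence, by Cauchy--Schwarz in $n$,
\[
\Big|\sum_{m,n}a_m'b_n'k(mn)\Big|^2\prec N+MNq_1^{-1/2}+Mq_1^{1/2}\ll N.
\]
Thus $S_q\prec(Qq_2N)^{1/2}$. As $\sum_{q\le2Q}q_2^{1/2}\ll Q\log Q$, the total is $\prec Q^{3/2+5/14}=Q^{13/7}$. \qed

\section{Averages over the spectrum}\label{sec:spec}
All levels, lengths and other parameters in this section are $\le Q^{O(1)}$.

\subsection{The Kuznetsov formula and the large sieve}
Let $f$ run over the newforms of trivial nebentypus whose level $c_f$ divides $L$. We include the Maass forms, the holomorphic forms, and the Eisenstein series with $L(s,f)=L(s+it,\psi)L(s-it,\overline\psi)$, where $\psi$ is primitive of conductor $\sqrt{c_f}$. We call the Eisenstein series with $c_f=1$ \emph{polar}. For every other $f$ the function $L(s,f)$ is entire.

Let $t_f$ be the spectral parameter, or the weight if $f$ is holomorphic, and put $\theta_f=|\Im t_f|$. By Kim and Sarnak \cite{KiS}, $\theta_f\le\theta:=7/64$ and $|\lambda_f(n)|\le\tau_2(n)n^\theta$. By \cite[Proposition 19.6]{DFI},
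\begin{equation}\label{eq:RS}
\sum_{n\le x}|\lambda_f(n)|^2\ll x\big(xc_f(1+|t_f|)\big)^\varepsilon.
\end{equation}

Give $f$ norm one at level $L$, and write $f|_u(z)=u^{\kappa/2}f(uz)$, where $\kappa$ is the weight. Blomer and Mili\'cevi\'c \cite[\S5]{BM} construct an explicit orthonormal basis $\sum_{u\mid\fd}\xi_\fd(u)f|_u$ of the old class of $f$, indexed by $\fd\mid L/c_f$. The same formulas apply to Eisenstein series \cite[\S8]{Y2}. They give $\xi_1(1)=1$ and
\begin{equation}\label{eq:xi}
\xi_\fd(u)\ll\fd^\varepsilon(u/\fd)^{1/2-\theta},
\end{equation}
where $\theta$ can be replaced by $0$ for Eisenstein series. Put $\xi_\fd(u)=0$ if $u\nmid\fd$, and
\[
\lambda_{f,\fd}(n)=\sum_{u\mid n}\xi_\fd(u)\sqrt u\,\lambda_f(n/u).
\]
Let $\nu_L$ be the harmonic measure on the set of $f$. It weights $f$ by the squared modulus of its first Fourier coefficient, with the archimedean factors of \cite[Theorem 2]{DI}. On the polar forms,
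\begin{equation}\label{eq:polar}
d\nu_L\ll L^{-1}|\zeta(1+2it)|^{-2}dt.
\end{equation}

The next lemma is \cite[Theorem 1]{DI} written in this basis; compare \cite[\S6]{PY}. In \eqref{eq:Kuz2} the scaling matrix is the Atkin--Lehner operator $W_v$. The Kloosterman sums are then given by \cite[Proposition 2.6]{KY}. The operator $W_v$ permutes the $f|_u$ up to sign, and takes $f|_{v/(v,c_f)}$ to $\pm f$; see \cite[proof of Lemma 2.5]{KY}. For \eqref{eq:Bessel}, expand the Bessel functions in power series and integrate by parts; compare \cite[Lemma 1]{BHM}.

\begin{lem}\label{lem:Kuz}
Let $X,Z\ge1$, and let $\Phi$ be smooth and supported on $x\asymp1/X$, with $\Phi^{(j)}\ll_j(XZ)^j$. For $m,n\ge1$,
\begin{equation}\label{eq:Kuz1}
\sum_{L\mid c}\frac{S(m,n;c)}c\Phi\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int\Phi^+(f)\sum_\fd\overline{\lambda_{f,\fd}(m)}\lambda_{f,\fd}(n)\,d\nu_L.
\end{equation}
If $L=v\ell$ with $(v,\ell)=1$, then for certain unimodular $\epsilon_f^\pm$ independent of $n$,
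\begin{equation}\label{eq:Kuz2}
\sum_{\substack{\ell\mid r\\(r,v)=1}}\frac{S(n,\pm\overline v;r)}{r\sqrt v}\Phi\Big(\frac{4\pi\sqrt n}{r\sqrt v}\Big)=\int\epsilon_f^\pm\Phi^\pm(f)\sum_\fd\overline{\xi_\fd\Big(\frac v{(v,c_f)}\Big)}\lambda_{f,\fd}(n)\,d\nu_L.
\end{equation}
The Bessel transforms satisfy
\begin{equation}\label{eq:Bessel}
\Phi^\pm(f)\ll_AX^{2\theta_f}\log(2X)(1+|t_f|/Z)^{-A}.
\end{equation}
If $\theta_f>0$, then $\Phi^+(f)=\frac\pi{2\sin\pi\theta_f}\int_0^\infty(J_{-2\theta_f}(x)-J_{2\theta_f}(x))\Phi(x)\frac{dx}x$.
\end{lem}

\begin{lem}[{\cite[Theorems 2 and 5]{DI}}]
Let $B_{f,\fd}=\sum_{n\le N}b_n\lambda_{f,\fd}(n)$. For $T,Y\ge1$,
\begin{align}
\int_{|t_f|\le T}\sum_\fd|B_{f,\fd}|^2d\nu_L&\ll N^\varepsilon\Big(T^2+\frac NL\Big)\|b\|_2^2,\label{eq:LS}\\
\int_{\theta_f>0}Y^{2\theta_f}\sum_\fd|B_{f,\fd}|^2d\nu_L&\ll N^\varepsilon\Big(1+\sqrt{\frac{NY}L}\Big)\Big(1+\sqrt{\frac NL}\Big)\|b\|_2^2.\label{eq:LSexc}
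\end{align}
\end{lem}

\subsection{Smooth sums of Hecke eigenvalues}
We write $\int^*$ for integration over the non-polar $f$ with $|t_f|\le Q^{2\eta}$. Let $Q^{2\eta}\le Z\prec1$. A function $W$ is \emph{$Z$-admissible of length $P$} if it is supported on $[P/4,4P]$ and $W^{(j)}\ll_j(Z/P)^j$. Put $T_f(W)=\sum_n\lambda_f(n)W(n)/\sqrt n$.

Fix a smooth $V$ supported on $[\frac12,2]$ with $\sum_{i\ge0}V(y/2^i)=1$ for $y\ge1$. For $P\ge1$ define
\[
D_f(P)=\sum_{1\le2^i\le Z^3P}\int_{-Z^3}^{Z^3}\Big|\sum_n\frac{\lambda_f(n)}{n^{1/2+it}}V\Big(\frac n{2^i}\Big)\Big|dt.
\]
We take $Z=Q^{2\eta}$ unless stated otherwise. The first dyadic term and \eqref{eq:RS} show that
\begin{equation}\label{eq:Dtriv}
1\le D_f(P)\prec P^{1/2}.
\end{equation}

\begin{lem}\label{lem:fact}
Let $f$ be non-polar, with $c_f\mid L$ and $|t_f|\le Q^{2\eta}$. Let $j\le5$, and let $W_1,\dots,W_j$ be $Z$-admissible of lengths at most $P_1,\dots,P_j$, where $P_i\ge1$. Then for positive integers $d,e$, with $n=n_1\cdots n_j$,
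\[
\sum_{\substack{n_1,\dots,n_j\\e\mid n,\ (n,d)=1}}\frac{\lambda_{f,\fd}(n/e)}{\sqrt{n/e}}\prod_iW_i(n_i)\prec\prod_iD_f\big(\min(P_i,\sqrt L)\big).
\]
\end{lem}
\begin{proof}
We first show that if $W$ is $Z$-admissible of length $P_0\le P$, then
\begin{equation}\label{eq:TD}
T_f(W)\prec D_f\big(\min(P,\sqrt L)\big).
\end{equation}
If $P_0\le\sqrt L$, this follows from the partition of unity and Mellin inversion. Otherwise we use the functional equation of the entire function $L(s,f)$. It gives $|T_f(W)|=|T_f(W^*)|$, where
\[
W^*(y)=\frac1{2\pi i}\int_{(0)}\widetilde W(-s)\frac{L_\infty(\frac12+s,f)}{L_\infty(\frac12-s,f)}\Big(\frac{c_f}y\Big)^sds\ll_AZ\Big(\frac{Z^2L}{P_0y}\Big)^A.
\]
So only the dyadic pieces of length at most $Z^3\sqrt L$ matter. The gamma quotient has modulus one on $\Re s=0$, and \eqref{eq:TD} follows.

On expanding $\lambda_{f,\fd}$, using \eqref{eq:xi} and replacing $e$ by $eu$, we may assume that $\fd=1$. Define $c(u_1,\dots,u_j)$ by
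\[
\sum_{e\mid n,\,(n,d)=1}\frac{\lambda_f(n/e)}{\sqrt{n/e}}\prod_in_i^{-s_i}=\Big(\sum_{\mathbf u}c(\mathbf u)\prod_iu_i^{-s_i}\Big)\prod_iL(\tfrac12+s_i,f).
\]
The sum in the lemma equals $\sum_{\mathbf u}c(\mathbf u)\prod_iT_f(W_i(u_i\,\cdot))$. By \eqref{eq:TD} it suffices to show that $\sum_{u_i\le4P_i}|c(\mathbf u)|\prec1$.

The series over $\mathbf u$ is an Euler product. Let $p\nmid de$, let $\alpha,\beta$ be the Satake parameters at $p$, and put $y_i=p^{-1/2-s_i}$. The factor at $p$ is
\[
\frac{\alpha\prod_i(1-\beta y_i)-\beta\prod_i(1-\alpha y_i)}{\alpha-\beta}=1-\alpha\beta\sum_{m=2}^j(-1)^m\lambda_f(p^{m-2})\mathsf e_m(y_1,\dots,y_j),
\]
where $\mathsf e_m$ is the elementary symmetric polynomial and $\alpha\beta\in\{0,1\}$. Its Dirichlet coefficients therefore have $\ell^1$ norm $1+O(1/p)$. If $p\mid de$ and $p^a\,\|\,e$, the norm is
\[
\ll\sum_{b\ge0}\tau_j(p^{a+b})|\lambda_f(p^b)|p^{-b/2}\ll\tau_j(p^a).
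\]
The product of these norms over $p\le Q^{O(1)}$ is $\prec1$.
\end{proof}

The Hecke relations give
\[
T_f(W)^2=\sum_{(d,c_f)=1}\frac1d\sum_{n_1,n_2}\frac{\lambda_f(n_1n_2)}{\sqrt{n_1n_2}}W(dn_1)W(dn_2).
\]
Applying them again, we write $T_f(W)^3$ as a sum over $(dd',c_f)=1$ of $1/(dd')$ times a linear form in the $\lambda_f(n)$. Its coefficients are $\prec n^{-1/2}$ and do not depend on $f$. We apply H\"older's inequality and then drop the coprimality conditions. For $j=2,3$ this gives
\begin{equation}\label{eq:Hecke}
D_f(P)^{2j}\prec\mathop{\mathbb E}_b\Big|\sum_{n\le N}b_n\lambda_f(n)\Big|^2,\qquad N\prec P^j,\quad\|b\|_2\prec1,
\end{equation}
where the average is over a family of sequences independent of $f$. For $j=2$ every such sequence has the form
\begin{equation}\label{eq:b2}
b_n=n^{-1/2}\sum_{n_1n_2=n}W(n_1)W(n_2),\qquad W\text{ being $Z^3$-admissible}.
\end{equation}
In particular, \eqref{eq:LS} gives, for every permitted $Z$,
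\begin{equation}\label{eq:fourth}
\int^*D_f(\sqrt L)^4d\nu_L\prec1.
\end{equation}

\subsection{Averaging over the level}
From now on $g\sim G$ means $G/2\le g\le2G$.

\begin{lem}\label{lem:U}
Let $k$ be a positive integer, let $G,P,Y\ge1$, and put
\[
\U_j(Y)=\sum_{g\sim G}\int^*Y^{2\theta_f}D_f(P)^{2j}d\nu_{gk}.
\]
Then
\[
\U_2(Y)\prec G+\frac{P^2}k+G^{2\theta-1}\frac{P^2Y}k,\qquad\U_3(Y)\prec G+P^3Y^{2\theta}+G^{2\theta-1}P^3Y.
\]
\end{lem}
\begin{proof}
Fix a sequence $b$ from \eqref{eq:Hecke}. By \eqref{eq:LS}, the forms with $\theta_f=0$ contribute $\prec G+N/k$. The others contribute at most $\sum_{g\sim G}\mathcal E(gk,0)$, where
\[
\mathcal E(L,t)=\int_{\theta_f>0}Y^{2\theta_f}\sum_\fd\Big|\sum_{n\le N}b_nn^{it}\lambda_{f,\fd}(n)\Big|^2d\nu_L.
\]
We now switch the level, as in \cite[Lemma 8.1]{DI}.

For $x\le1$ and $|\nu|\le\frac12$ we have $\partial_\nu J_\nu(x)=\frac{(x/2)^\nu}{\Gamma(1+\nu)}(\log x+O(1))$. Hence there is an absolute $x_0>0$ such that
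\[
J_{-2\vartheta}(x)-J_{2\vartheta}(x)\gg x^{-2\vartheta}-1\gg\vartheta x^{-2\vartheta}\qquad(0<x\le x_0,\ 0<\vartheta\le\tfrac14).
\]
Let $\Phi(x)=\Phi_0(Yx)$, where $\Phi_0\ge0$ is a fixed nonzero smooth function supported on $[x_0/2,x_0]$. Then $\Phi^+(f)\gg Y^{2\theta_f}$ whenever $\theta_f>0$. Let $w\in C_c^\infty(0,\infty)$ majorize $1_{[1/2,2]}$. By \eqref{eq:Kuz1}, \eqref{eq:Bessel} and \eqref{eq:LS},
\[
\sum_{g\sim G}\mathcal E(gk,0)\prec G+\frac Nk+\Big|\sum_{m,n}\overline{b_m}b_n\sum_{g,g'}w\Big(\frac gG\Big)\frac{S(m,n;kgg')}{kgg'}\Phi(x)\Big|,\qquad x=\frac{4\pi\sqrt{mn}}{kgg'}.
\]
The supports force $g'\le G'$ for some $G'\asymp NY/(kG)$. Having imposed this, we write
\[
w\Big(\frac gG\Big)=\frac1{2\pi}\int_{\mathbb R}\widetilde w(it)\Big(\frac{kg'Gx}{4\pi\sqrt{mn}}\Big)^{it}dt
\]
and truncate at $|t|\le Q^\eta$. For fixed $g'$ the modulus now runs over all multiples of $kg'$. We apply \eqref{eq:Kuz1} at level $kg'$ with the test function $\Phi(x)x^{it}$. By \eqref{eq:Bessel}, \eqref{eq:LS} and Cauchy--Schwarz,
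\begin{equation}\label{eq:switch}
\sum_{g\sim G}\mathcal E(gk,0)\prec G+G'+\frac Nk+\max_{|t|\le Q^\eta}\sum_{g'\le G'}\mathcal E(g'k,t).
\end{equation}

If $L\ge N$, then \eqref{eq:LSexc} with $L/N$ in place of $Y$ gives
\begin{equation}\label{eq:single}
\mathcal E(L,t)\prec1+(NY/L)^{2\theta}.
\end{equation}
Suppose that $L<N$. For $j=3$ we use $\mathcal E(L,t)\prec Y^{2\theta}N/L$, which follows from \eqref{eq:LS}. For $j=2$ the sequence $b_nn^{it}$ again has the form \eqref{eq:b2}. Lemma \ref{lem:fact} and \eqref{eq:fourth}, both with $Z=Q^{6\eta}$, then give $\mathcal E(L,t)\prec Y^{2\theta}$. So \eqref{eq:single} holds for every $L$ when $j=2$. Finally,
\[
\sum_{g'\le G'}\Big(1+\Big(\frac{NY}{g'k}\Big)^{2\theta}\Big)\ll G^{2\theta}G'\ll G^{2\theta-1}\frac{NY}k.
\]
Inserting these bounds in \eqref{eq:switch} proves the lemma.
\end{proof}

\begin{prop}\label{prop:fifth}
Let $k$ be a positive integer, and let $G,P\ge1$ satisfy $G\prec Q^{6/7}$, $GP\prec Q$ and $P^2\ll Gk$. Then
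\[
\U:=\sum_{g\sim G}\int^*\Big(\frac{Q^2G}{P^5}\Big)^{\theta_f}D_f(P)^5d\nu_{gk}\prec Q^{6/7}.
\]
\end{prop}
\begin{proof}
Note that $1-2\theta=25/32$.

\textbf{Case 1: $G\le Q^{5/7}$.} Take $Y=G^{25/32}\max(1,G/P^2)$. Since $P^2/k\ll\min(P^2,G)$, Lemma \ref{lem:U} gives $\U_2(Y)\prec G$. Also $Y\ge G^{3/4}(G/P^2)^{3/4}=(G/P)^{3/2}$, so
\[
\Big(\frac{Q^2G}{P^5}\Big)^{\theta_f}\le\Big(\frac{YQ}{GP}\Big)^{2\theta_f}\prec Y^{2\theta_f}\Big(\frac Q{GP}\Big)^{1/2}.
\]
We bound one factor $D_f(P)$ by \eqref{eq:Dtriv}. This gives $\U\prec(Q/G)^{1/2}\U_2(Y)\prec(QG)^{1/2}\le Q^{6/7}$.

\textbf{Case 2: $G>Q^{5/7}$.} Take $Y=G^{57/32}P^{-2}$ and $Y'=Q^2G^{-25/32}P^{-3}$. Both exceed $1$, since $P\prec Q/G$, and $YY'=Q^2G/P^5$. Again $\U_2(Y)\prec G$. By Cauchy--Schwarz and Lemma \ref{lem:U},
\begin{align*}
\U^2\le\U_2(Y)\U_3(Y')&\prec G\big(G+Q^{7/16}G^{-175/1024}P^{75/32}+Q^2G^{-25/16}\big)\\
&\prec G^2+Q^{89/32}G^{-1551/1024}+Q^2G^{-9/16}.
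\end{align*}
The first term is $\prec Q^{12/7}$. The other two are at most $Q^{12181/7168}$ and $Q^{179/112}$, and both exponents are less than $1.7<12/7$.
\end{proof}

\section{The case $N_1$ is large}\label{sec:large}
\subsection{Initial reductions}
We begin with the character sum.

\begin{lem}\label{lem:gauss}
If $(g,q)=1$ and $n\ge1$, then
\[
\sumstar_{\chi\bmod q}\tau(\chi)^2\chi(\pm g)\cb(n)=\sum_{\substack{der=q\\e\mid n,\ (n,d)=1}}\mu(d)\mu^2(e)\phi(e)\phi(r)\,S\big(n/e,\pm\overline{gd^2e};r\big),
\]
where $d,e,r$ are pairwise coprime.
\end{lem}
\begin{proof}
Let $C_q(n)=\sum^*_{\chi\bmod q}\tau(\chi)^2\cb(n)$. For coprime $q_1,q_2$ we have $C_{q_1q_2}(n)=C_{q_1}(n\overline{q_2}^{\,2})C_{q_2}(n\overline{q_1}^{\,2})$, and $S(n,1;q)$ factors in the same way. We claim that
\[
C_{p^a}(n)=\phi(p^a)S(n,1;p^a)+1_{a=1}\big(\phi(p)1_{p\mid n}-1_{p\nmid n}\big).
\]
If $p\nmid n$, the first term is the sum over all characters. The imprimitive ones have Gauss sum $0$ for $a\ge2$, and $-1$ for $a=1$. If $p\mid n$, both sides vanish, because $S(n,1;p^a)$ is then $0$ for $a\ge2$ and $-1$ for $a=1$. This proves the claim. Multiplying over $p^a\,\|\,q$ gives the lemma with $S(\pm n\overline{gd^2e^2},1;r)$, which equals $S(n/e,\pm\overline{gd^2e};r)$.
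\end{proof}

Assume the hypotheses of Proposition \ref{prop:large}. Apply the functional equation to the last five factors in \eqref{eq:theta}, detect the parity of $\chi$, and insert dyadic partitions of unity. Since $\omega$ decays rapidly at both $0$ and $\infty$, it suffices to bound $\prec1$ sums
\[
\mathcal S=\sum_{q,g,n_2,\dots,n_6}\frac{F(q/Q,g/G,n_2/N_2',\dots,n_6/N_6')}{q\sqrt{gn}}\sumstar_{\chi\bmod q}\tau(\chi)^2\chi(\pm g)\cb(n).
\]
Here $n=n_2\cdots n_6$, and $F$ is supported on $[\frac12,2]^7$ with bounded derivatives of every order. The lengths are at least $1$ and satisfy $G=Q^{1+O(\eta)}/N_1$ and $N_j'=N_jQ^{O(\eta)}$. Put $N=N_2'\cdots N_6'$ and $X_0=Q\sqrt{G/N}$. Then
\begin{equation}\label{eq:sizes}
G\prec Q^{6/7},\qquad GN_j'\prec Q,\qquad X_0=XQ^{O(\eta)}\ge1.
\end{equation}

Insert Lemma \ref{lem:gauss}, write $\phi(r)/r=\sum_{\ell\mid r}\mu(\ell)/\ell$, and put $v=gd^2e$. The only arithmetic conditions on $r$ are $\ell\mid r$ and $(r,v)=1$. Moreover
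\[
\frac{er}{q\sqrt{gn}}=\frac q{de}\cdot\frac1{\sqrt{n/e}}\cdot\frac1{r\sqrt v},\qquad x:=\frac{4\pi\sqrt{n/e}}{r\sqrt v}=\frac{4\pi\sqrt n}{q\sqrt g}\asymp\frac1{X_0}.
\]
We regard $(q/Q)F$ as a function of $xX_0$, $g/G$ and the $n_j/N_j'$, and separate these variables by Mellin inversion, truncated at height $Q^\eta$. This produces $Q^\eta$-admissible weights $W_j$ of length $N_j'$, and a function $\Phi(x)$ as in Lemma \ref{lem:Kuz} with parameters $X_0$ and $Q^\eta$.

We apply \eqref{eq:Kuz2} at level $v\ell=gk$, where $k=d^2e\ell$. The variables $d,e,\ell\le2Q$ carry the weight $1/(de\ell)$, whose sum is $\prec1$. So for some $d,e,\ell$ and $W_j$, apart from a negligible error,
\begin{equation}\label{eq:S}
\mathcal S\prec Q\sum_{\substack{g\sim G\\(v,\ell)=1}}\int_{|t_f|\le Q^{2\eta}}X_0^{2\theta_f}\sum_\fd\bigg|\xi_\fd\Big(\frac v{(v,c_f)}\Big)\sum_{\substack{n_2,\dots,n_6\\e\mid n,\ (n,d)=1}}\frac{\lambda_{f,\fd}(n/e)}{\sqrt{n/e}}\prod_jW_j(n_j)\bigg|d\nu_{gk}.
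\end{equation}

\subsection{Proof of Proposition \ref{prop:large}}
Suppose first that $f$ is polar. Then $\theta_f=0$ and $c_f=1$, so only multiples $\fd$ of $v$ occur in \eqref{eq:S}. For these, \eqref{eq:xi} gives
\[
\lambda_{f,\fd}(m)\prec\frac{(m,\fd)}{\sqrt\fd}\le\frac{(m,gk)}{\sqrt g}.
\]
By \eqref{eq:polar} and $1/\zeta(1+2it)\ll\log(2+|t|)$, the polar forms contribute
\[
\prec Q\sum_{g\sim G}\frac1{g^{3/2}}\sum_{m\ll N}\frac{(m,gk)}{\sqrt m}\prec Q\sqrt{\frac NG}=\frac{Q^2}{X_0}\prec Q^{11/6}.
\]

For the other forms put $P_j=\min(N_j',\sqrt{2Gk})$, so that $X_0^2\le\prod_{j=2}^6(Q^2G/P_j^5)^{1/5}$. By Lemma \ref{lem:fact} and the inequality of arithmetic and geometric means, the integrand in \eqref{eq:S} is
\[
\prec X_0^{2\theta_f}\prod_{j=2}^6D_f(P_j)\le\sum_{j=2}^6\Big(\frac{Q^2G}{P_j^5}\Big)^{\theta_f}D_f(P_j)^5.
\]
By \eqref{eq:sizes}, Proposition \ref{prop:fifth} applies to each $P_j$. Hence these forms contribute $\prec Q\cdot Q^{6/7}$, and $\mathcal S\prec Q^{13/7}$. \qed

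\end{document}
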